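\documentclass[a4paper,10pt]{article}
\title{An exceptional family of multiple zeta-star values,\\ and a converse to the explicit evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\cy}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\begin{abstract}
We evaluate $\zeta^*(\{2,1,2,1,1,1\}^n,2,1,1)$, and sums obtained from it by insertion, as rational multiples of powers of $\pi^2$. We then determine all motivic multiple zeta-star values that are rational multiples of a Riemann zeta value. They are the known families and this one.
\end{abstract}

\section{Main Results}
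For positive integers $k_1,\dots,k_n$ with $k_1\ge2$, put
\[\zeta^*(k_1,\dots,k_n)=\sum_{m_1\ge\dots\ge m_n>0}\frac1{m_1^{k_1}\cdots m_n^{k_n}}.\]
This is the multiple zeta-star value (MZSV) of weight $w=k_1+\dots+k_n$. Strict inequalities give the multiple zeta value (MZV) $\zeta(k_1,\dots,k_n)$. We write $\{\cdots\}^n$ for $n$ copies of a string.

Muneta [M] evaluated $\zeta^*(\{2m\}^n)$, $\zeta^*(\{3,1\}^n)$ and the sum over all insertions of one $2$ into $\{3,1\}^n$ as elements of $\Q\pi^w$. Insertions of more $2$'s were treated in [ITTW], [KST] and [Y1]. Zhao [Z] proved the finer symmetrized version conjectured in [ITTW]; see also [C]. It contains family (iv) of Theorem \ref{thmc} below, for which [HH] gives explicit formulas. Family (iii) was evaluated by Ohno and Wakabayashi [OW].

We find one more family, which appears to be new, and show that it is the last one.

\begin{thmA}\label{thma}
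For every integer $n\ge0$,
\begin{align*}
&\zeta^*(\{2,1,2,1,1,1\}^n,2,1,1)\\
&\quad=\sum_{k=1}^{n+1}\frac{2^{8k}-(-1)^k2^{6k-1}\bigl((1+\sqrt2)^{4k}+(1-\sqrt2)^{4k}\bigr)}{(8k)!}\,\pi^{8k-4}\,\zeta^*(\{8\}^{n+1-k}).
\end{align*}
In particular this value lies in $\Q\pi^{8n+4}$.
\end{thmA}

For example, $\zeta^*(2,1,2,1,1,1,2,1,1)=529\pi^{12}/154791000$.

For a string $\mathbf a=(a_1,\dots,a_l)$ of integers $\ge2$, put
\[\mathbf a^\dagger=(2,\{1\}^{a_1-2},\dots,2,\{1\}^{a_l-2},1).\]
The index in Theorem \ref{thma} is $(\{3,5\}^n,3)^\dagger$.

\begin{thmA}\label{thmb}
Let $I_{n,i,j}$ be the set of strings obtained by inserting $i$ copies of $2$ and $j$ copies of $4$ into $(\{3,5\}^n,3)$. Write $(z^4-uz^2-v)^2-t=\prod_{k=1}^4(z^2-\alpha_k^2)$. Then
\begin{align*}
&v+\sum_{n,i,j\ge0}\ \sum_{\mathbf a\in I_{n,i,j}}\zeta^*(\mathbf a^\dagger)\,t^{n+1}u^iv^j\\
&\qquad=\frac1{\pi^4}\Bigl(\frac14\sum_{k=1}^4\cos2\pi\alpha_k-\prod_{k=1}^4\cos\pi\alpha_k\Bigr)\prod_{k=1}^4\frac{\pi\alpha_k}{\sin\pi\alpha_k}.
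\end{align*}
In particular $\sum_{\mathbf a\in I_{n,i,j}}\zeta^*(\mathbf a^\dagger)\in\Q\pi^{8n+2i+4j+4}$.
\end{thmA}

Let $\mathcal H=\bigoplus\mathcal H_w$ be Brown's algebra of motivic MZV's $\zeta^\mot(\mathbf k)$. The motivic MZSV $\zeta^{*\mot}(\mathbf k)$ is the sum of $\zeta^\mot$ over all indices obtained from $\mathbf k$ by changing some commas into plus signs. For even $w$ we have $\Q\zeta^\mot(w)=\Q\zeta^\mot(2)^{w/2}$, the motivic form of $\Q\pi^w$.

\begin{thmA}\label{thmc}
Let $\mathbf k$ be any index of weight $w$ with $k_1\ge2$. Then $\zeta^{*\mot}(\mathbf k)\in\Q\zeta^\mot(w)$ if and only if $\mathbf k$ has one of the following forms:
\begin{itemize}
\item[(i)] $(w)$;
\item[(ii)] $(\{2m\}^n)$, with $m,n\ge1$;
\item[(iii)] $(\{2,\{1\}^{m-1}\}^n,1)$, with $m,n\ge1$;
\item[(iv)] $(\{\{2\}^m,3,\{2\}^m,1\}^n)$ or $(\{\{2\}^m,3,\{2\}^m,1\}^n,\{2\}^{m+1})$, with $m\ge0$, $n\ge1$;
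\item[(v)] $(\{2,1,2,1,1,1\}^n,2,1,1)$, with $n\ge1$.
\end{itemize}
\end{thmA}

The period map $\mathcal H\to\mathbb R$ is conjectured to be injective. Under that conjecture Theorem \ref{thmc} holds for the real MZSV's too. We do not claim the real ``only if'' statement unconditionally.

The proofs use four known results. We write $I^\mot$ for motivic iterated integrals, so that
\[\zeta^\mot(k_1,\dots,k_n)=(-1)^nI^\mot(0;10^{k_n-1}\cdots10^{k_1-1};1).\]

\begin{thm}[{[K]; see [Y2, \S\S2--3]}]\label{kawa}
For each string $\mathbf a$ as above there is a function $F_{\mathbf a}$, holomorphic for $\operatorname{Re}z>-1$ and nondecreasing for $z\ge0$, with $F_\emptyset=1$ and, for $\mathbf a\ne\emptyset$,
\[F_{\mathbf a}(0)=0,\qquad F_{\mathbf a}(z)-F_{\mathbf a}(z-1)=z^{-a_1}F_{(a_2,\dots,a_l)}(z),\qquad F_{\mathbf a}'(0)=\zeta^*(\mathbf a^\dagger).\]
\end{thm}

\begin{thm}[{[Br, Theorems 2.4 and 3.3]}]\label{brown}
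Let $r\ge3$, and let $\varphi$ be a linear form on $\mathcal H_r$ that vanishes on products. There is a derivation $\partial_\varphi$ of $\mathcal H$ sending $I^\mot(a_0;a_1\cdots a_w;a_{w+1})$ to
\[\sum_{j=0}^{w-r}\varphi I^\mot(a_j;a_{j+1}\cdots a_{j+r};a_{j+r+1})\cdot I^\mot(a_0;a_1\cdots a_ja_{j+r+1}\cdots a_w;a_{w+1}).\]
For $r<w$ it kills $\zeta^\mot(w)$. An element of $\mathcal H_w$ killed by all $\partial_\varphi$ with odd $r\le w-2$ lies in $\Q\zeta^\mot(w)$. For odd $r$ there is a $\varphi$ with $\varphi\zeta^\mot(r)=1$.
\end{thm}

\begin{thm}[{[Za], [Br, Lemma 3.8 and Theorem 4.3]}]\label{zag}
Modulo products, with $n=a+b+1$, we have $I^\mot(0;0(10)^n;1)\equiv2\zeta^\mot(2n+1)$ and
\[I^\mot(0;(10)^a100(10)^b;1)\equiv2\Bigl\{\binom{2n}{2a+2}-(1-2^{-2n})\binom{2n}{2b+1}\Bigr\}\zeta^\mot(2n+1).\]
\end{thm}

\begin{thm}[{[D, \S5], [A, Chapter 25]}]\label{drin}
For $\varphi$ as in Theorem \ref{brown}, $\psi(e_0,e_1)=\sum_{|v|=r}\varphi I^\mot(0;v;1)e_v$ is a Lie polynomial. With $e_0+e_1+e_\infty=0$ and $\psi_{ab}=\psi(e_a,e_b)$, it satisfies
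\[\psi_{ab}=-\psi_{ba},\qquad\psi_{01}+\psi_{1\infty}+\psi_{\infty0}=0,\qquad[e_1,\psi_{01}]+[e_\infty,\psi_{0\infty}]=0.\]
\end{thm}

\section{Algebraic setup}
We encode $\mathbf k$ by the word $b=b_1\cdots b_w=10^{k_1-1}\cdots10^{k_n-1}$, which begins with $10$. We write $Z(b)=\zeta^*(\mathbf k)$ and $Z^\mot(b)=\zeta^{*\mot}(\mathbf k)$. As in [C], the \emph{blocks} of a word are its maximal alternating factors. A \emph{defect} is a pair of equal adjacent letters. A bar exchanges $0$ and $1$.

Fix $\varphi$, and put $x_0=e_\infty$, $x_1=e_1$, $\psi_0=\psi_{0\infty}$, $\psi_1=\psi_{01}$. For a word $u$ of length $r+1$, let $C(u)$ be the coefficient of $x_u$ in
\[x_0\psi_0+x_1\psi_1=\psi_0x_0+\psi_1x_1.\]
By Theorem \ref{drin}, $C$ is invariant under rotation and under the bar, and reversal multiplies it by $(-1)^{r-1}$. Also $C(0^{r+1})=C(0^r1)=0$. Since $\psi(x_0,x_1)=\psi_1-\psi_0$, we have
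\begin{equation}\label{eq:C}
\varphi I^\mot(0;v;1)=C(v1)-C(0v).
\end{equation}
This cyclic function is a form of Goncharov's correlator [Go]. The coaction on MZSV's was computed by Glanois [Gl]. We need it in terms of $C$.

Let $w\ge r+2$. The \emph{windows} of $b$ are $W_j=b_j\cdots b_{j+r}$ for $1\le j\le w-r$. A window is \emph{active} if $b_j\ne b_{j+r}$. Put
\begin{gather*}
C_j=C(W_j),\qquad K=C(\bar b_{w-r+1}b_{w-r+1}\cdots b_w),\\
Z_j=Z^\mot(b_1\cdots b_jb_{j+r+1}\cdots b_w),\qquad\Delta_j=Z_j-Z_{j-1},\qquad Z_*=Z_{w-r},\\
A_c=(C_1-c)Z_2+\sum_{j=3}^{w-r}(C_j-c)\Delta_j.
\end{gather*}
Note that $\Delta_j=0$ unless $W_j$ is active.

\begin{thm}\label{der}
For every $c\in\Q$ we have $-\partial_\varphi Z^\mot(b)=A_K=A_c-(K-c)Z_*$.
\end{thm}
\begin{proof}
Write $\Phi=\sum I^\mot(0;v;1)e_v=\sum J(u)x_u$. Substituting $e_0=-x_0-x_1$ gives
\[Z^\mot(b)=(-1)^w\bigl(J(1b_w\cdots b_2)-J(0b_w\cdots b_2)\bigr).\]
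We also use this as the definition when $b_2=1$. Theorem \ref{brown} says that $\partial_\varphi\Phi=d\Phi+\Phi\psi_1$, where $d$ is the derivation with $de_0=0$ and $de_1=[\psi_1,e_1]$. By Theorem \ref{drin}, $dx_a=[\psi_a,x_a]$ for $a=0,1$. Hence $\partial_\varphi J(a_1\cdots a_w)$ equals
\begin{multline*}
\sum_{j=1}^{w-r}C(a_j\cdots a_{j+r})\bigl(J(a_1\cdots a_{j-1}a_{j+r}\cdots a_w)-J(a_1\cdots a_ja_{j+r+1}\cdots a_w)\bigr)\\
+C(a_{w-r+1}\cdots a_w1)J(a_1\cdots a_{w-r}).
\end{multline*}
Take the difference of the cases $a_1=1$ and $a_1=0$. The term $j=1$ survives only for $a_1=\bar a_{r+1}$. We obtain
\[-\partial_\varphi Z^\mot(b)=C_1Z_1+\sum_{j\ge2}C_j\Delta_j-KZ_*.\]
If $b_{r+2}=1$ then $C_1=C_2$, and otherwise $Z_1=Z_2$. So $C_1Z_1+C_2\Delta_2=C_1Z_2$. This proves the case $c=0$, and the rest follows from $Z_2+\sum_{j\ge3}\Delta_j=Z_*$.
\end{proof}

We list the values of $C$ that we need. Let $\cy{a_1,\dots,a_l}$ denote $C(10^{a_1-1}\cdots10^{a_l-1})$. For odd $r$ we normalize by $\varphi\zeta^\mot(r)=1$. Then \eqref{eq:C} gives
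\begin{equation}\label{eq:two}
\cy{k,r+1-k}=(-1)^k\binom{r-1}{k-1}.
\end{equation}
Let $C_{\rm alt}$ be the value on the alternating word. By \eqref{eq:C} and Theorem \ref{zag}, the value on a cyclic word with two blocks, of lengths $k$ and $r+1-k$, is
\begin{equation}\label{eq:blk}
C_{\rm alt}-2\binom{r-1}{k-1}\ \ (k\text{ odd}),\qquad C_{\rm alt}-2(1-2^{1-r})\binom{r-1}{k-1}\ \ (k\text{ even}).
\end{equation}
The next values follow from \eqref{eq:C} and the double shuffle reductions of MZV's of weight $\le9$ [BBV]. For $r=8$ we normalize by $\varphi\zeta^\mot(5,3)=5$.
\begin{align*}
r=3:\quad&\cy{1,3}=-1,\ \cy{2,2}=2.\\
r=5:\quad&\cy{1,5}=-1,\ \cy{2,4}=4,\ \cy{3,3}=-6,\\
&\cy{1,1,4}=1,\ \cy{1,2,3}=-\tfrac32,\ \cy{2,2,2}=6.\\
r=7:\quad&\cy{1,1,6}=\cy{1,3,4}=2,\ \cy{1,2,5}=-5,\ \cy{2,2,4}=16,\\
&\cy{2,3,3}=-12,\ \cy{1,1,1,5}=-3,\ \cy{1,1,2,4}=\tfrac{141}{16},\\
&\cy{1,1,3,3}=\cy{1,2,1,4}=-\tfrac{45}8,\ \cy{1,3,1,3}=\tfrac94,\\
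&\cy{1,2,2,3}=\tfrac{99}{16},\ \cy{1,2,3,2}=-\tfrac{171}8,\ \cy{2,2,2,2}=18.\\
r=8:\quad&\cy{1,2,6}=-2,\ \cy{1,3,5}=5,\ \cy{2,3,4}=-20,\ \cy{1,1,2,5}=\tfrac32,\\
&\cy{1,1,3,4}=-\tfrac{15}2,\ \cy{1,2,2,4}=9,\ \cy{1,2,3,3}=-\tfrac{27}2.\\
r=9:\quad&\cy{2,3,5}=-45.
\end{align*}
With \eqref{eq:two} and the symmetries, these determine $C$ for $r=3,5,7,8$. For even $r$, a cyclic word equal to its reversal has $C=0$.

In terms of the length $\ell$ of the last block of $b$, the constant $K$ is as follows.
\[\begin{array}{c|ccccc}
&\ell=1&\ell=2&\ell=3&\ell=4&\ell\ge5\\\hline
r=3&0&-1&2&2&2\\
r=5&&-\frac32,\ -1\text{ or }4&-6\text{ or }4&-\frac32&6
\end{array}\]
For $r=5$ and $\ell=2,3$, the first value occurs exactly when the preceding block has length $\ge2$.

\section{Proof of Theorems \ref{thma} and \ref{thmb}}
We form a two-sided infinite product of matrices. Its entries are generating series of multitangent functions in the sense of [Bo]. Its trace has poles of order at most $4$, and is therefore determined by its determinant.

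\begin{proof}[Proof of Theorem \ref{thmb}]
Put $X(z)=\sum_{n,i,j}\sum_{\mathbf a\in I_{n,i,j}}F_{\mathbf a}(z)t^nu^iv^j$. Define $Y(z)$ in the same way from the strings $\{5,3\}^n$, $n\ge0$. Let
\[N(z)=\begin{pmatrix}1-uz^{-2}-vz^{-4}&-z^{-3}\\-tz^{-5}&1-uz^{-2}-vz^{-4}\end{pmatrix},\qquad\Pi(z)=N(z+1)N(z+2)\cdots.\]
By Theorem \ref{kawa}, the column $V={}^t(X,Y)$ satisfies $V(z-1)=N(z)V(z)$, and its coefficients have limits as $z\to+\infty$. So $V(z)=\Pi(z)V(\infty)$. Take $t,u,v$ small and put $G(z)=\Pi(z)\Pi(0)^{-1}$. Since $V(0)={}^t(0,1)$, we have $X=G_{12}$. Moreover
\[\det N(z)=\prod_k\Bigl(1-\frac{\alpha_k^2}{z^2}\Bigr),\qquad D:=\det\Pi(0)=\prod_k\frac{\sin\pi\alpha_k}{\pi\alpha_k}.\]

The adjugate of $N(z)$ is $N(-z)$. Hence
\[P(z):=\cdots N(z-1)N(z)N(z+1)\cdots=\adj\Pi(-z)\cdot N(z)\,\Pi(z).\]
This matrix has period $1$, is holomorphic off $\mathbb Z$, tends to the identity as $\operatorname{Im}z\to\pm\infty$, and satisfies $P(-z)=\adj P(z)$. Near $0$ the matrix $G(z)\adj G(-z)$ is $1+O(z)$, with upper right entry $2X'(0)z+O(z^2)$. Thus
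\[\tfrac12\tr P(z)=\tfrac12D\tr\bigl(N(z)G(z)\adj G(-z)\bigr)=-D\,(v+tX'(0))z^{-4}+O(z^{-3}).\]
The left side is even and periodic. With $s=1/\sin^2\pi z$ we therefore have
\[\tfrac12\tr P=1+\beta_1s+\beta_2s^2,\qquad\beta_2=-\pi^4D\,(v+tX'(0)).\]

As $\operatorname{Im}z\to\infty$ we have $P=1+O(s)$, so $\det P=1+2\beta_1s+O(s^2)$. The sine product gives $\det P=\prod_k(1-s\sin^2\pi\alpha_k)$. Hence $\beta_1=-\frac12\sum_k\sin^2\pi\alpha_k$. Next,
\[P(\tfrac12)=\adj\Pi(-\tfrac12)\cdot\Pi(-\tfrac12)\]
is the scalar $\det\Pi(-\frac12)=\prod_k\cos\pi\alpha_k$. So $1+\beta_1+\beta_2=\prod_k\cos\pi\alpha_k$. Solving for $\beta_2$ and using $F'_{\mathbf a}(0)=\zeta^*(\mathbf a^\dagger)$ proves the formula.

Its right side is $\pi^{-4}$ times a symmetric power series in the $(\pi\alpha_k)^2$ with rational coefficients. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
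Take $u=v=0$, $t=x^8$ and $\alpha_k=\omega^kx$, where $\omega=e^{\pi i/4}$. Then
\[\frac14\sum_k\cos2\pi\alpha_k=\sum_{n\ge0}\frac{(2\pi x)^{8n}}{(8n)!},\qquad\prod_k\frac{\pi\alpha_k}{\sin\pi\alpha_k}=\sum_{n\ge0}\zeta^*(\{8\}^n)x^{8n}.\]
The product of the cosines is the mean of $e^{\pi ix\sigma}$ over the sixteen sums $\sigma=\pm1\pm\omega\pm\omega^2\pm\omega^3$. These form two orbits under multiplication by $\omega$, with $\sigma^8=-64(1\pm\sqrt2)^4$. Now compare the coefficients of $x^{8n+8}$ in Theorem \ref{thmb}.
\end{proof}

\section{Proof of Theorem \ref{thmc}}
Sufficiency is combinatorial. For necessity we take the period of the identity in Theorem \ref{der} and compare the sizes of its terms. The case $r=3$ reduces the problem to four types of words, and larger $r$ settle these types.

\subsection{Sufficiency}
Let $r\le w-2$ be odd and let $\varphi$ be arbitrary. By Theorems \ref{brown} and \ref{der}, it is enough to show that $C_1=K=C_j$ for every active $W_j$. In case (i) all these numbers are $0$.

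In cases (ii), (iii), (v) the word $b$ is $(10^{2m-1})^n$, $1(01^m)^n$, $1(01101111)^n011$ respectively. Let $y_0y_1\cdots$ be the infinite repetition of the word in parentheses. The last $r$ letters of $b$ are $y_r\cdots y_1$. If $y_r\ne y_0$, then $C_1=K=C(y_0\cdots y_r)$. Otherwise we are not in case (ii), $y_0\cdots y_r$ is a palindrome, and $C_1=C(1y_0\cdots y_{r-1})=K$.

In cases (ii) and (iii), every active window is $y_0\cdots y_r$ or its reversal. In case (v) it may also be $y_3\cdots y_{r+3}$ or its reversal. There, for $r=8l+1,\ 8l+3,\ 8l+5,\ 8l+7$, the value of $C$ on $W_1$ and on all active windows is respectively
\[\cy{\{3,5\}^l,2},\qquad\cy{\{3,5\}^l,4},\qquad\cy{\{3,5\}^l,3,3},\qquad\cy{\{3,5\}^{l+1}}.\]

In case (iv) all blocks of $b$ have length $\ell=2m+2$. An active window has an even number of defects. If $r<\ell$, all the words in question are alternating. Otherwise write $r+1=(2l+1)\ell+e$ with $2\le e\le2\ell$. Read cyclically, all of them then have one block of length $e$ and $2l+1$ blocks of length $\ell$. This proves sufficiency.

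\subsection{Estimates}
From now on $Z^\mot(b)\in\Q\zeta^\mot(w)$. Every index of weight $\le4$ is in the list, so let $w\ge5$. We keep the notation $Z_j,\Delta_j,Z_*,A_c$ for the periods. For all $3\le r\le w-2$ and all $c$ we have
\begin{equation}\label{eq:main}
A_c=(K-c)Z_*,\qquad\text{and in particular}\qquad A_K=0.
\end{equation}

We use a quantitative form of the order structure of MZSV's found in [L] and [HMO]. For a word $p$ beginning with $10$, let $\nu(p)$ be its number of zeros. For $m\ge1$ define
\[g_{10}(m)=\frac1m,\qquad g_{p0}(m)=\frac{g_p(m)}m,\qquad g_{p1}(m)=\sum_{l\ge m}\frac{g_p(l)}l.\]
Then $Z(p)=\sum_mg_p(m)/m$. Put
\begin{gather*}
L(p)=g_p(1),\qquad\la(p)=\sum_{m\ge2}g_p(m),\qquad U(p)=L(p)+\la(p),\\
I(p)=[L(p),U(p)],\qquad\delta(p;q)=Z(p1q)-Z(p0q).
\end{gather*}
Here $\la(p)$ is finite exactly when $\nu(p)\ge2$. We use $R_1=1.29$, $R_2=0.81$ and the following constants, which satisfy $\tau_s\ge\rho_s/(1-\rho_s)$ and $\kappa_s\ge2\rho_s/(1-\rho_s^3)$.
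\[\begin{array}{c|cccc}
s&2&3&4&5\\\hline
\rho_s&0.687&0.593&0.552&0.531\\
\tau_s&2.2&1.46&1.24&1.14\\
\kappa_s&2.04&1.5&1.33&1.25
\end{array}\]

\begin{lem}\label{est}
Let $\nu(p)\ge s$, and let $x,y$ be any words.
\begin{itemize}
\item[(a)] $Z(p)$ cuts $I(p)$ into a left part $I(p0)$ and a right part $I(p1)$. So $Z(py)$ lies in the interior of $I(p)$.
\item[(b)] Let $v$ arise from $u=10\cdots$ by replacements $0\to1$ or $01\to10$ beyond the first two letters. Then $\la(u)\le\la(v)$ and
\[L(v)-L(u)\le Z(vy)-Z(uy)\le U(v)-U(u).\]
\item[(c)] $\la(p0x)\le\frac12\la(px)$, \ $\la(p1x)\le R_s\la(px)$, \ and $\la(p1)\le\rho_s\la(p)$.
\item[(d)] $\la(p10)\le0.278\la(p)$, \ $\la(p100)\ge\frac12\la(p01)$, \ $\delta(p;10y)\le0.591\la(p)$,
\[\delta(p;0y)\le\la(p01)+\la(p10)\le\tfrac12\la(p),\qquad3\delta(p;00y)+\la(p1)\le2\la(p).\]
\item[(e)] If $\nu(p)=1$, then $\la(px)\le\la(p1x)$, $\la(p0)\le1$ and $\la(p00)\le0.356$.
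\item[(f)] If $\nu(p)\ge2$, then $\la(p1001)\le0.29\la(p01)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from the definitions. In (b) we have $g_u\le g_v$, hence $\la(ux)\le\la(vx)$ for all $x$. Both $Z(uy)-L(u)$ and $U(u)-Z(uy)$ are sums of numbers $\la(ux)$, so (b) follows.

The quantity
\[m^s\sum_{l\ge m}l^{-s-1}=\frac1{s!}\int_0^\infty t^{s-1}e^{-t}\frac{t/m}{1-e^{-t/m}}\,dt\]
decreases in $m$. By induction on $p$, the sequence $m^sg_p(m)$ is nonincreasing. Hence $g_{p1}(m)\le2^s(\zeta(s+1)-1)g_p(m)$ for $m\ge2$, and $\la(p0)/\la(p)\ge(\zeta(s+1)-1)/(\zeta(s)-1)$. This gives (c).

For (d), compare the coefficients of $g_p(m)/m$ for $m\ge2$. Put $H_m=\sum_{l\le m}1/l$. For $\la(p)$, $\la(p1)$, $\la(p01)$, $\la(p10)$, $\la(p100)$ the coefficients are $m$, $m-1$, $1-1/m$, $H_m-1$, $\sum_{2\le l\le m}l^{-2}$. For the upper bounds on $\delta(p;10y)$ and $\delta(p;00y)$ given by (b), they are $\sum_{l<m}H_l/l$ and $\sum_{l<m}l^{-2}$.

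Part (e) follows from $g_{101}\ge g_{10}$ and $g_{101^n}(m)\le1/(m-1)$. In (f) the ratio of the coefficients is $\sum_{l=2}^m(l-1)l^{-3}\big/\sum_{l=2}^m\frac1{l(l-1)}$, which increases with $m$. So $\la(p1001)/\la(p01)$ is largest for $p=100$, where the table below bounds it by $0.29$.
\end{proof}

The only numerical input is the following table of MZSV's of weight $\le7$. Through (a) it gives $L$, $U$ and $\la$ for the explicit words that occur.
\[\begin{array}{lc|lc|lc}
p&Z(p)&p&Z(p)&p&Z(p)\\\hline
10&1.64493&10011&1.45884&101010&1.97110\\
100&1.20206&10100&1.74849&101011&2.19683\\
101&2.40411&10101&2.07386&101100&2.52402\\
1000&1.08232&10110&2.68887&101101&2.88988\\
1001&1.35290&10111&4.14771&1001011&1.32610\\
1010&1.89407&100100&1.23114&1010100&1.92952\\
1011&3.24697&100101&1.30399&1011001&2.59619\\
10000&1.03693&100111&1.52972&1011011&3.02505\\
10001&1.13348&101000&1.69187\\
10010&1.26574&101001&1.81163
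\end{array}\]

We say that $W_j$, or the $j$th term of $A_c$, is \emph{at} $p$ if $p=b_1\cdots b_{j-1}$. It is \emph{after} $p$ if $b_1\cdots b_{j-1}$ begins with $p$, equality allowed. An active window at $p$ has $\Delta_j=\pm\delta(p;q)$, where $q$ is the part of $b$ following the window. The sign is $+$ exactly when the window begins with $1$. By (b),
\begin{equation}\label{eq:pair}
\la(p0)\le\delta(p;q)\le\la(p1),\qquad\la(p01)\le Z(p10q)-Z(p01q)\le\la(p10).
\end{equation}
By (a), a sum of consecutive $\Delta_j$ has the sign of its first nonzero term. For $\nu(p)\ge s\ge2$ we have
\begin{equation}\label{eq:tail}
\sum_{\text{after }p}|\Delta_j|\le\tau_s\la(p),\qquad\sum_{\text{after }p,\ \Delta_j<0}|\Delta_j|\le\la(p).
\end{equation}
The first bound is a geometric series. The second holds because the intervals $I(b_1\cdots b_{j-1}1)$ with $b_j=0$ do not overlap.

For $r=3$ there is a better bound. Only the windows $0011$, $1010$ (positive terms) and $1100$, $0101$ (negative terms) contribute to the sum in $A_0$. A \emph{run} is a maximal sequence of consecutive terms with $C_j\ne0$. Its nonzero terms alternate in sign. So a run, or a final segment of one, whose first nonzero term is at $p$ has the sign of that term, and its size lies between $|C_j|\la(p01)$ and $|C_j|\la(p1)$. Nonzero terms of different runs are at least three places apart. Hence the runs after $p$ have total size at most $\kappa_s\la(p)$, and
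\begin{equation}\label{eq:run}
\Bigl|\sum_{\text{after }p}(C_j-c)\Delta_j\Bigr|\le(\kappa_s+|c|)\la(p)\qquad(r=3).
\end{equation}
We use Lemma \ref{est} and \eqref{eq:pair}--\eqref{eq:run} without further comment.

\subsection{The two ends of the word}
\begin{lem}\label{first}
Let $r=3$ and let $b$ begin with $1000$ or $1011$, so that $C_1=0$. If $A_0$ has a nonzero term, then $A_0$ has the sign of the first one.
\end{lem}
\begin{proof}
Let that term be at $p$. If its window is $0011$ or $0101$, the later runs are after $p001$ or $p010$ and total at most $0.75\la(p01)$. If it is $1010$, the later negative runs are after $p1010$ and total at most $0.75R_1\la(p01)<2\la(p01)$.

Let it be $1100$. The first run has size at least $\min(\la(p0),\la(p10))$. Unless $b=p1100011\cdots$, the positive runs total at most $1.5\la(p1100)$. This is less than $\la(p10)\le\la(p0)$ if $\nu(p)\ge2$, and at most $0.534<\la(100)$ if $\nu(p)=1$.

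For $b=p1100011\cdots$ the first run has size $\delta(p;011\cdots)$. If $\nu(p)\ge2$, this is at least $\la(p0)$, and the others total at most $1.5R_2^2\la(p0)$. If $\nu(p)=1$, it is at least $Z(10101)-Z(10001)>0.94$, and the others total at most $\la(p1101)+1.33\la(p110001)<0.82$.
\end{proof}

\begin{lem}\label{ends}
For $r=3$ we have $K=C_1$.
\end{lem}
\begin{proof}
We have $A_0=KZ_*$ with $K\in\{-1,0,2\}$.

\emph{Beginnings $1010$ and $1001$.} In the first case $C_1=2$ and no negative run starts at $10$ or $101$. So $A_0\ge2-2.04\la(1010)>0$ and $K=2$. In the second case $C_1=-1$ and no positive run starts at $10$ or $100$. So $A_0\le-1+2.04\la(1001)<0$ and $K=-1$.

For the other two beginnings suppose $K\ne0$. Let the first nonzero term be at $p$.

\emph{Beginning $1000$.} The window at $p$ is $0011$ or $0101$. If $K=-1$, it is $0101$. For $p=100$ we get $A_0\ge-2\la(1001)-1.33\la(100010)>-1$, and otherwise $A_0\ge-1.5\la(1000)>-1$. Both are impossible.

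So $K=2$. Since $2.04\la(100)<2$, we have $b=100011q$ and $|A_0-\delta(10;q)|\le1.5\la(1000)$. Then $q$ begins with $1$, and the last bound improves to $1.5\la(10001)<0.18$. As $Z_*\in I(10001)$, we get $1.98<\delta(10;q)<2.59$. This forces $q=110\cdots$, because $Z(1011)-Z(1001)<1.9$ and $Z(10111)-Z(10011)>2.68$.

Now use $r=5$ for $b=100011110\cdots$. We have $C_1=1$ and $Z_2\in I(1010)$. The term $j=3$ lies in $[0.644,1.203]$. The terms $j=4,5,7$ are $\le0$, and the term $j=6$ is at most $4\la(100011)$. Hence
\[0<1.644+0.644-6\tau_3\la(1000)\le A_0\le3.61+0.275+6\tau_3\la(1000111)<4.25.\]
Since $Z_*>1.082$, this gives $0<K<4$. The table of $K$ excludes this.

\emph{Beginning $1011$.} The window at $p$ is $1010$ or $1100$, and $Z_*>2.404$. If $\nu(p)\ge2$, then $|A_0|\le2.04$, which is impossible. So $\nu(p)=1$. For the window $1010$,
\[0<A_0\le2(\la(p01)+\la(p10))+2.04\la(p101)<4.78<2Z_*,\]
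again impossible. So the window is $1100$, $K=-1$, and $A_0+Z_*=0$. The first run equals $Z(p0\cdots)-Z_t$ for some $t$.

If $b=p11000\cdots$, then $Z_t<Z_*$ and $A_0+Z_*>1-0.534$. Suppose $b$ is $p11001$, $p1100100\cdots$ or $p110011\cdots$. The first run plus $Z_*$ is then at least $1$, $1.202-\la(p1100)$ or $1.352-\la(p110)$ respectively. The later runs total at most $1.5\la(p11001)<0.32$. There remains $b=p1100101q$, where $|q|\ge2$ since $K=-1$. Here
\begin{equation}\label{eq:X}
A_0+Z_*=Z_*+Z(p0101q)-Z(p1101q)-2\delta(p110;q)+T,
\end{equation}
with $T\ge-1.33\la(p110010)$. If $p$ begins with $1011$, this is at least $2.688-1-1.374-0.14>0$.

Let $p=101$, and use $r=5$. The terms up to $j=6$ add up to $5.5Z_2-1.5Z_6$, with $Z_2\in I(10101)$ and $Z_6\in I(101110)$. This lies in $[4.19,8.36]$. The term $j=7$ lies in $[-3.72,0]$. The rest have size at most $6\tau_3\cdot0.356<3.12$. Since $Z_*>3.246$, we get $-1<K<4$, which the table excludes.

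Let $p=10$. Then \eqref{eq:X} is $Z_*-D(q)+T$, where $T\ge-0.097$ and
\[D(q)=3Z(101101q)-Z(100101q)-2Z(101100q).\]
By (b), $D(x0y)\le D(x)$. The table gives $D(\emptyset)<2.318$ and $D(1)<2.557$. Since $Z(u1)-Z(u10)=\la(u101)$ and $Z(u1)-Z(u101)=\la(u1011)$, we get
\begin{gather*}
D(10)<2.557-\tfrac32\cdot0.135+\rho_4\cdot0.167<2.447,\\
D(101)<2.557-\tfrac34\cdot0.135+\rho_4^2\cdot0.167<2.507.
\end{gather*}
We have $Z_*>2.524$, and $Z_*\ge Z(10110010)>2.556$ if $q$ begins with $1$. If $q=1010\cdots$, the negative runs in $T$ are after $1011001011$, so $T\ge-0.03$. Thus \eqref{eq:X} is positive unless $q$ begins with $11$ or $1011$.

For these two cases use $r=5$ and $c=-\frac32$. Then $C_1=\dots=C_5=c$, and $K-c\in\{0,\frac12,\frac{11}2\}$.

If $q=11\cdots$, the terms $j=6,7,8$ add up to at most $-5.5\la(1011001)$. The rest have size at most $7.5\tau_4\la(10110010)\le4.65\la(1011001)$. So $A_c<0$, which is impossible.

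If $q=1011\cdots$, put $P=101100101$. The terms $j=6,7$ vanish, and the terms $j=8,9$ add up to a number between $4.5\la(P)$ and $4.5\la(10110011)$. The term $j=10$ is $\ge0$. The rest add up to at least $-(5.5\rho_4^2+7.5\cdot0.278\tau_5)\la(P)>-4.1\la(P)$. So
\[0<A_c\le4.5\la(10110011)+7.5\tau_4\la(P)<0.8<\tfrac12Z_*,\]
which is also impossible.
\end{proof}

\subsection{Reduction to four types}
We record an estimate that is used twice. Let $S,S',S'',\dots$ be words such that each begins with its predecessor followed by $100$ or $011$. Then
\begin{equation}\label{eq:lac}
\la(S'10)+\la(S''10)+\cdots\le0.556\la(S')\le0.72\la(S01).
\end{equation}

\begin{lem}\label{types}
Either all blocks of $b$ have length $2$, or $b$ has one of the following types, with all $k_i\ge3$.
\begin{itemize}
\item[I.] $b=10^{k_1-1}\cdots10^{k_n-1}$.
\item[II.] $b=1\,01^{k_1-1}\cdots01^{k_n-1}$.
\item[III.] The blocks of $b$ have lengths $k_1,\dots,k_n$.
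\item[IV.] $b=p100011\cdots$, where $p10$ has blocks of lengths $k_1,\dots,k_s$ with $k_1\ge4$, and the last block of $b$ has length $\ge3$.
\end{itemize}
\end{lem}
\begin{proof}
Let $r=3$. If $K=0$, then Lemmas \ref{first} and \ref{ends} show that $b$ has no factor $0011$, $1100$, $0101$ or $1010$. So $b$ has type I or II.

\emph{The case $K=-1$, $b=1001\cdots$.} In $A_K$ the windows $1010$, $0101$ have coefficient $3$. The windows $1000$, $0001$, $0111$, $1110$ have coefficient $1$. No others contribute. Suppose there is a nonzero term, the first being at $p$. We show that $A_K\ne0$.

\emph{Window $1010$ or $0101$.} This term and the next have joint size at least $3\la(p01)$. The rest oppose it by at most $3\la(p101)\le3R_2\la(p01)$ or $2.5\la(p010)$ respectively.

\emph{Window $1000$.} Here $b=p10^n1q$ with $n\ge3$ and $\nu(p)\ge2$. The terms of $1000$ and $0001$ add up to at least $\la(p01)$. Unless $b=p1000101\cdots$, the remaining negative terms total at most $3\la(p1001)$. In that last case the term at $p100$ has size at most $3\la(p1001)$. A window $0101$ at $p10001$ is outweighed by its predecessor. The other negative terms total at most
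\[\max\bigl(3\la(p1000101),\ \la(p100011)+3\la(p100010111)\bigr)\le0.4\la(p1001).\]
By (f), $3.4\la(p1001)<\la(p01)$.

\emph{Window $0111$.} Write $b=p01^n0q=P110q$ with $n\ge3$. The $\Delta_j$ of $0111$ and $1110$ add up to $-E$, where
\begin{equation}\label{eq:E}
E=Z(p1^{n-2}0q)-Z(Pq)\ge\la(P).
\end{equation}
If $q$ does not begin with $10$, the remaining terms add up to at most $\la(P11)+2.5\la(P110)<0.96\la(P)$.

Let $q=10\cdots$. For $n=3$ we have $E\ge\la(P1)+\la(p100)\ge\la(P1)+\frac12\la(P)$, and for $n\ge4$ we have $E\ge2\la(P)$. So $E\ge1.727\la(P1)$. The alternating run at $P1$ is at most $3(\la(P101)+\la(P110))\le1.5\la(P1)$. The terms following it add up to at most
\[\max\bigl(2.33\la(P11010),\ \la(P1101)+2.33\la(P1101000)\bigr)\le0.214\la(P1).\]
So $A_K<0$.

Hence there is no nonzero term. All blocks of $b$ have length $2$ or $3$, and the first and last have length $2$. Suppose that one has length $3$, and use $r=5$. Then $K=-\frac32$. Every active window has two defects, and has $C=-\frac32$ or $-6$ according as its middle block has length $2$ or $3$. So each block of length $3$ contributes $\pm4.5(Z(S10q)-Z(S01q))$ to $A_K$, where $S$ is the prefix ending two letters before it. The exception is the second block, which contributes $-4.5Z_2$ if its length is $3$. By \eqref{eq:lac} the first contribution outweighs the others, a contradiction.

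\emph{The case $K=2$, $b=1010\cdots$.} In $-A_K$ the windows $1100$, $0011$ have coefficient $3$, and $1000$, $0001$, $0111$, $1110$ have coefficient $2$. If none occurs, $b$ has type III. Otherwise let the first be at $p$.

\emph{Window $1100$ or $0011$.} In the first case $\nu(p)\ge2$. This term and the next two add up to at least $3\la(p10)$, and the later negative terms total at most $3\la(p110)<3\la(p10)$. In the second case the three terms add up to at most $-3\la(p01)$, and the rest to at most $3.5\la(p001)<3\la(p01)$.

\emph{Window $0111$.} Write $b=P110^k1\cdots$ with $P$ as in \eqref{eq:E}. The first two nonzero terms add up to at most $-2\la(P)$. We show that the rest add up to less than $2\la(P)$. Note that $\la(P110)\le0.191\la(P)$, which settles $k=1$.

For $k\ge2$ write $b=P'1x\cdots$, where $P'=P110^k$. The terms from the window $001x$ onwards add up to at most $2\la(P'1)+3.33\la(P'10)\le2.03\la(P')$ if $x=0$. They add up to at most $(-6+3.33)\la(P')$ if $x=1$. In units of $\la(P)$ we obtain the bounds
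\[\begin{array}{ll}
3\cdot0.591+2.03\cdot0.096&(k=2,\ x=0),\\
3(0.278+0.191)+3.33\cdot0.096&(k=2,\ x=1),\\
1.5+2\cdot0.191+2.03\cdot0.048&(k=3).
\end{array}\]
In the second line we have paired $1100$ with $0011$, and in the third $1000$ with $0001$. All three bounds are below $2$. For $k\ge4$ the terms at $P$ and $P1$ add up to at most $2\la(P)$ by (d), and the term of $0001$ is at most $-8\la(P')$.

\emph{Window $1000$.} Write $b=p10^n1q$. For $n\ge4$ the first two nonzero terms add up to at least $1.5\la(p0)$. The later negative terms total at most $3\la(p100)$. This is smaller, by (c) if $\nu(p)\ge2$ and by the table if $p=10$. For $n=3$ and $q=0\cdots$, compare $2\la(p01)$ with $3\la(p10001)\le\frac34R_1\la(p01)$. What remains is type IV.
\end{proof}

\subsection{The four types}
If all blocks have length $2$, or if $n=1$ in types I--III, the index is in the list. So let $n\ge2$ in types I--III, and put $m=\min k_i$. We call the factors of lengths $k_i$ the \emph{parts} of $b$.

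Let $r<2m$ be odd. For $k\le r$ let $c(k)$ be the number \eqref{eq:two} in types I and II, and the number \eqref{eq:blk} in type III. For $k>r$ let $c(k)=c(\infty)$ be $0$ or $C_{\rm alt}$ respectively. Then $C_1=c(k_1)$ and $K=c(k_n)$, with two exceptions: $K=c(\infty)$ if $k_n=r$, and $C_1=0$ in type II if $k_1=r$.

Every active window belongs to some part $i$ and has $C=c(k_i)$. In types I and II it begins with the first letter of part $i$, or ends with the first letter of part $i+1$. In type III it lies inside block $i$, or has it as its middle block. Let $M_i$ be the value of $Z$ on the word in which $k_i,k_{i+1}$ are replaced by $k_i+k_{i+1}-r$. The $\Delta_j$ of part $i$ add up to $G_i=M_i-M_{i-1}$. Therefore
\begin{equation}\label{eq:parts}
0=A_K=(C_1-K)M_1+\sum_{1<i<n}(c(k_i)-K)G_i,
\end{equation}
where the first term is omitted if $C_1=K$. If $k_i=r$, then $G_i=0$.

Let $Q_i$ be the prefix ending $\max(r-k_i,0)$ letters before part $i$. Let $S_i$ be the prefix ending two letters before it. For $k_i\ne r$ we have $\la(Q_i01)\le|G_i|\le\la(Q_i1)$.

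If $m$ is odd, taking $r=m$ in \eqref{eq:parts} shows that
\begin{equation}\label{eq:odd}
k_1\ne m\quad\text{in types I and III.}
\end{equation}
Now let $r$ be the odd one of $m+1$, $m+2$. In type IV let $r=5$. There we define $c$, $Q_i$, $S_i$ and the sums $G_i$ ($2\le i\le s$) as in type III, and call the terms that follow those of block $s$ \emph{late}.

\begin{lem}\label{match}
We have $C_1=K$ and $(c(k_i)-K)G_i=0$ for all $i$. In type IV, $p\ne10$.
\end{lem}
\begin{proof}
For $n=2$ this is clear from \eqref{eq:parts}, so let $n\ge3$ in types I--III.

\emph{Step 1: a tail bound.} Put
\[\Omega=\max\bigl(|c(r-2)-K|,\ \rho_3|c(r-1)-K|,\ \rho_3^2|c(\infty)-K|\bigr).\]
Successive $S_i$ differ by at least three letters. So if $\nu(S_i)\ge3$, then
\begin{equation}\label{eq:S}
\text{the terms from part $i$ onwards have total size at most }0.76\,\Omega\la(S_i).
\end{equation}

This includes the late terms when $K=6,4,-\frac32$. Indeed, let $\nu(p)\ge3$, and let $Q'$ be $p$ without its last three letters. The late windows begin with those having $C=4$. If $k_s\ge4$ and $p=p'10$, these are $101000$ and $010001$, whose $\Delta_j$ add up to a number in $[\la(p'01),\la(p)]$. If $k_s=3$, there is only $010001$, at $Q'10$. An active window at $p1$ has $C=1$, and one at $p10$ has $C\in\{-1,-\frac32\}$. Applying \eqref{eq:tail} after $p100$, we bound the terms after $p$ by
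\begin{equation}\label{eq:late}
4.9\la(p),\quad3.5\la(p),\quad2.2\la(p)\qquad\text{for }K=6,\ 4,\ -\tfrac32.
\end{equation}
So for $\nu(Q')\ge3$ the late terms total at most $1.3\la(Q')$. If $k_s=3$ they total at most $1.15\la(Q')$, and $|G_s|\le\frac12\la(Q')$. This gives \eqref{eq:S} for $i=s$, and downward induction gives the rest.

For $r=5$ in types III and IV the same bounds apply to $A_6$, with $0.76\,\Omega=9.12$. There the argument also allows $Q_i$ in place of $S_i$.

\emph{Step 2: if $C_1=K$, the first nonzero term $(c(k_i)-K)G_i$ cannot have $\nu(Q_i)\ge2$.} Write $Q=Q_i$. Besides $|G_i|\ge\la(Q01)$, we have $|G_i|\ge\la(Q10)$ in type II if $k_i=r-2$, and $|G_i|\ge\la(Q0)$ in types III and IV if $k_i=r\pm1$. Reading off the letters between $Q$ and $S_{i+1}$, we get $\la(S_{i+1})\le f\rho_3^{r-5}|G_i|$, with $f$ as follows.
\[\begin{array}{c|ccc}
&k_i=r-2&k_i=r-1&k_i>r\\\hline
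\text{I, II}&0.81&0.81&0.405\\
\text{III, IV}&0.81&0.66&0.23
\end{array}\]
By \eqref{eq:S} it is enough to check that $0.76\,\Omega f\rho_3^{r-5}<|c(k_i)-K|$. For $r\ge7$ this follows from $\Omega\le\frac r2|c(k_i)-K|$.

For $r=5$, the coefficients $|c(k)-K|$ in the three columns are $(6,4,0)$, $(10,0,4)$ or $(0,10,6)$ in types I and II. They are $(12,7.5,0)$, $(10,5.5,2)$ or $(4.5,0,7.5)$ in types III and IV. The inequality holds in each case.

If $i=s$ in type IV, the late terms total at most $7.7f|G_s|$, where we may take $f=0.49$ for $k_s=3$. This too is smaller than the term of $G_s$.

It remains to exclude $C_1\ne K$, and a nonzero term $i=2$ with $\nu(Q_2)=1$. The latter can occur only in type II, or for $r=5$ with $(k_1,k_2)=(4,3)$ or $(5,3)$.

\emph{Step 3: type II.} Divide \eqref{eq:parts} by $r-1$, and put $h=(r-2)/2$. Then $c(r-2)=-h$, $c(r-1)=1$, and $C_1,K\in\{-h,1,0\}$. The sign of $G_i$ is that of $r-k_i$. Put $\varepsilon=\rho_2^{k_2-3}\ge\la(S_3)$.

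For $i\ge3$ we have $\la(S_{i+1})\le0.191\la(S_i)$. Also $G_i\le0.469\la(S_i)$ if $k_i=r-2$, and $G_i\le0.191\la(S_i)$ if $k_i=r-1$. So among $i\ge3$, the positive $G_i$ total at most $0.58\varepsilon$, and those with $k_i=r-1$ at most $0.24$. The negative ones total at most $0.472\varepsilon$ in size. By (e), $|G_2|>0.44$ if $k_2<r$, and $|G_2|>0.51$ if $k_2>r$.

Let $K\ne0$. Then all coefficients in \eqref{eq:parts} have one sign. The nonzero ones have size $|K|$ for $k_i>r$ and $h+1$ for $k_i<r$. If $C_1\ne K$, the first two terms have joint size at least $|K|>0.472|K|$. If $C_1=K$, a nonzero term $i=2$ dominates: for $k_2<r$ we have $0.44(h+1)>0.472\varepsilon|K|$, and for $k_2>r$ we have $0.51>0.58\varepsilon(h+1)$.

Let $K=0$. The terms $i\ge3$ add up to at most $0.24$, and to at least $-0.6$ if $k_2\ge r-1$. This excludes the following cases.
\begin{itemize}
\item $C_1=-h$. The first two terms add up to at most $-h+1\le-0.5$.
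\item $C_1=1$ and $k_2\ge r-1$. They add up to at least $1$.
\item $C_1=0$ and $k_2=r-2$. Here $hG_2>0.66$.
\item $C_1=0$ and $k_2=r-1$. Here $G_2\ge\la(Q_2011)+\la(Q_2100)\ge\la(1011011)+\la(101100)>0.64$.
\end{itemize}

There remains the case where $m$ is odd, $(k_1,k_2)=(m+1,m)$ and $k_n\ge m+2$. By \eqref{eq:parts}, $\zeta^{*\mot}(m+2,m)$ is killed by the derivation of weight $m$. The one of weight $m+2$ sends it to a nonzero multiple of $\zeta^\mot(m)$. Their commutator is therefore a form $\varphi$ in weight $2m+2$ that vanishes on products and has $\varphi\zeta^\mot(m+2,m)\ne0$.

Use this $\varphi$. By \eqref{eq:C},
\[C_1=\cy{m+1,m,2}=(m+1)\varphi\zeta^\mot(m+2,m)\ne0.\]
Words with at most two zeros have $C=0$, and $\cy{m,m,3}=0$. So $K=0$. The remaining nonzero terms come in pairs, one pair for each $2\le i\le n-2$ with $k_i+k_{i+1}=2m+1$. Each pair is $\pm C_1(Z(Q10q)-Z(Q01q))$, where $Q10$ is the prefix ending in the $i$th zero. Their total size is at most $|C_1|/(1-0.191)$, while $Z_2>1.64$. This contradicts \eqref{eq:main}.

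\emph{Step 4: type I.} By \eqref{eq:odd}, $k_1\ge r-1$. Suppose $C_1\ne K$ and $k_1\ge6$. By \eqref{eq:S}, the sum in \eqref{eq:parts} has size at most $0.76\,\Omega(\zeta(k_1-3)-1)$. If $|C_1-K|\ge r-1$, this is less than $r-1$, since $\Omega\le r(r-1)/2$. Otherwise $k_1=r\ge7$, $C_1=-1$, $K=0$ and $\Omega=\binom{r-1}2$, and the bound is less than $0.94$. Both cases are impossible.

So let $r=5$ and $k_1\in\{4,5\}$. Then
\[0=(C_1-K)M_2+(C_1-c(k_2))(M_1-M_2)+T,\]
with $|T|\le0.92$ for $k_1=4$ and $|T|\le0.35$ for $k_1=5$.

If $k_2\ge4$, the middle term has size at most $5\la(Q_21)$, that is, at most $2.22$ or $0.6$ respectively. So $|C_1-K|$ is less than $4$ or $1$ respectively, which forces $C_1=K$.

For $(k_1,k_2)=(4,3)$ the right side is at least $10\zeta(2)-10\zeta(3)-0.92>0$. For $(5,3)$ it is $5M_1-(6+K)M_2+T$, with $M_1\in I(1001)$ and $M_2\in I(10000)$. This forces $K=0$, so $k_n\ge5$. Now use $r=8$. We have $C_1=-5$ and $K=0$, and the terms $j=3,4$ vanish. The rest have size at most $20\la(10001)+20\tau_4\la(10000)<4.5$, a contradiction.

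\emph{Step 5: type III with $r\ge7$.} Again $k_1\ge r-1$. We have $|G_2|\le0.472\la(S_2)$ and $\la(S_3)\le0.046\la(S_2)$. So the sum in \eqref{eq:parts} has size at most $0.51(r-1)(r-2)\la(S_2)$. Here $S_2$ is alternating of length $k_1-2$, and two more letters multiply $\la$ by at most $0.278$. So this bound is below $11.7$, and below $3$ if $k_1\ge r\ge9$.

Suppose $C_1\ne K$. We have $M_1>1.64$. Also $|C_1-K|>9.8$, unless $k_1=r$ and $K=C_{\rm alt}$, when it is $2$. Only the case $k_1=r=7$, $K=C_{\rm alt}$ is left. There the terms $i\ge3$ total at most $0.37$. If $k_2\ge6$, the term $i=2$ has size at most $1.22$, and $1.22+0.37<2M_1$. If $k_2=5$, it has size at most $30\la(1010110)<3.7$, while $2M_1>2Z(10101)>4.14$. So $C_1=K$.

\emph{Step 6: type IV with $p=10$.} First use $r=3$. If $b=P110\cdots$ and $\nu(P)\ge4$, the terms of $-A_2$ after $P$ add up to at least $-1.5\la(P11)$. Indeed, a window $0001$ or $0011$ at $P11$ is outweighed by an earlier term, and then the negative terms total at most $3\la(P110)$. For a window $0111$ they total at most $2\la(P111)+3\la(P110111)$.

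For $b=101000110y$ this gives
\[-A_2\ge2(Z(1010)-Z(1001))-3(Z(10101)-Z(10100))-0.047>0.\]
For $b=1010001110y$ put $u=1001110$ and $v=1010001$. The terms $j=3,\dots,7$ of $-A_2$ add up to $2(Z(vy)-Z(uy))-\delta(1010;10y)$. There are $\theta_m\in[0,1]$, depending only on $y$, with $Z(xy)=L(x)+\sum_{m\ge2}\theta_mg_x(m)$ for all $x$. Also $g_u(2)=\frac12\la(100110)>g_v(2)=\la(1010000)$. Hence
\[Z(vy)-Z(uy)\ge L(v)-U(u)+g_v(2)>0.209.\]
Since $\delta(1010;10y)\le Z(101011)-Z(101001)<0.3853$, we get $-A_2>0.418-0.3853-0.026>0$.

So $b=1010001111y$. For $r=5$, the terms of $-A_6$ up to $j=5$ add up to $2Z_5+3\Delta_4+5\Delta_5$. Here $Z_5<1.895$, $\Delta_4<-1.352$ and $\Delta_5<-0.249$, so this is below $-1.5$. The term $j=6$ is $\le0$. The rest add up to at most $(7+12\tau_4)\la(1010001)<1.25$. Hence $A_6>0$, contradicting $K\le6$.

\emph{Step 7: the other words of types III and IV with $r=5$.} Put $B=-A_6$. Then $B/Z_*=6-K\in\{0,2,7.5,12\}$. We must show that it equals $7.5$, $2$, $0$ for $k_1=4$, $k_1=5$, $k_1\ge6$ respectively.

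If $s=1$ in type IV, then $k_1\ge6$, and $B\le2\la(p)+12\tau_5\la(p1000)<2.1<2Z_*$. In all other cases $Z_*\in I(S_3)$, where $S_3=p$ if $s=2$. The terms after $S_3$ total at most $9.12\la(S_3)$ when $\nu(S_3)\ge3$.

\emph{$k_1=4$, $k_2\ge4$.} The terms of the first two blocks add up to $7.5Z_j$ for some $Z_j\in I(1010)$. The others total at most $11.12\la(101001)$. So $10<B<20$, and $B/Z_*=7.5$.

\emph{$k_1=5$, $k_2\ge4$.} The first two blocks give $2Z_2$ with $Z_2\in I(1010)$, plus a number in $[0,7.5\la(10101)]$ if $k_2=4$. The others total at most $11.12\la(1010110)$. So $0<B<10.1$, and $B/Z_*=2$.

\emph{$(k_1,k_2)=(5,3)$.} The first two blocks give $2M_2-10(M_1-M_2)$. This is below $-1.34$, as $M_2\le Z(101)$ and $M_1-M_2\ge Z(10110)-Z(10101)$. If $k_3=3$ then $G_3<0$, and the other terms total at most $9.12\la(1010110)<1.13$. So $B<0$, which is impossible.

\emph{$k_1\ge6$.} We need $B<2Z_*$, where $Z_*>1.894$. If $(k_1,k_2)\ne(6,3)$, then $Q_2$ begins with $101010$ or $G_2<0$. So $B\le9.12\la(101010)<1.7$. For $(6,3)$ we have $B\le12\la(101010)+9.12\la(1010100)<2.9$, unless $b$ has type IV with $p=1010100$. In that case
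\begin{align*}
B&\le12(Z(10101)-Z(10100))-2\la(p)+12\tau_5\la(p1000)\\
&<3.83<2Z(p)<2Z_*.
\end{align*}

\emph{$(k_1,k_2)=(4,3)$.} First suppose that $b$ is not of type IV with $p=10100$. The first two blocks give $7.5M_2+4.5G_2$, with $M_2\in I(10100)$ and $0.442<G_2<0.542$. So $12<B<19$, and $K=-\frac32$. But $4.5G_2>3.42\la(S_3)$, which contradicts \eqref{eq:S}.

Finally let $b=10100100011\cdots$. Then
\[B\ge7.5+12\la(100)-2\la(10101)-4.9\la(10100)>12,\]
so $K=-\frac32$ or $K=-6$. The first is impossible, since it gives $A_K\le-4.5\la(100)+2.2\la(10100)<0$. So $b$ ends in $10010$ or $01101$. For $r=8$ this ending excludes $K=-20$, so $K\ge-13.5$. Also $Z_*\le Z(101001)$, and hence $A_0>-24.5$. On the other hand $C_1=-20$, and the terms up to $j=4$ add up to $-12.5Z_2-7.5Z_4\le-20\zeta(2)$. So
\[A_0\le-20\zeta(2)+1.5\la(10101)+20\tau_3\la(10100)<-24.8,\]
a contradiction.
\end{proof}

\begin{lem}\label{noIV}
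Type IV does not occur.
\end{lem}
\begin{proof}
Apply Lemma \ref{match} with $r=5$. If $k_1=5$, then $K=4$ and all $k_i$ equal $5$. This is impossible, as block $s$ ends in $0$. If $k_1=4$, then $K=-\frac32$, $s\ge2$ and all $k_i\in\{4,5\}$. Writing $p=p'10$, we get from \eqref{eq:late} that $A_K\ge5.5\la(p'01)-2.2\la(p)>0$.

So $k_1\ge6$, all $k_i\ge5$, and the last block of $b$ has length $\ge5$. Use $r=8$. Running through the eight possible endings gives $K\in\{0,-9,-20\}$, with $K=0$ if the last block has length $\ge7$. Note that $|C|\le9$ on words containing $00011$.

If $p=1010$, then $C_1=9$ and the terms up to $j=4$ add up to at least $9\zeta(2)>14.8$. The rest have size at most
\[9\la(10101)+9\la(101011)+20\tau_3\la(101010)<12.9.\]
So $A_0>0$, which is impossible.

Otherwise $\nu(p)\ge3$. Write $p=Q010$. The window at $Q$ is $010100011$, with $C=9$. If the next letter is $0$, the next two windows have $C=9$ when active. If it is $1$, the next window is inactive and the following one has $C=-\frac32$ when active. In both cases the three terms add up to a number in $[-9\la(Q1),-9\la(Q01)]$. The terms after $p$ total at most
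\[(9\rho_3+9\rho_3^2+20\cdot0.278\tau_4)\la(p)\le7.7\la(Q01).\]
So the sum $V$ of the terms after $Q$ satisfies $-9\la(Q)<V<0$.

We have $C_1=0$, since $W_1$ has at most one defect. The earlier active windows also have one defect, and hence $C=0$, with two exceptions.
\begin{itemize}
\item If $k_s=5$, write $Q=P10$. The windows $100101000$ and $001010001$ have $C=20$. They contribute at least $20\la(P01)>9\la(Q)$.
\item If $k_s=6$, write $Q=P11$. The window $110101000$ has $C=9$. It contributes at least $9\la(P0)>9\la(Q)$.
\end{itemize}
Either contribution is at most $20\la(101010)<3.6$. So $A_0\ne0$, and $K\ne0$. If $\nu(Q)\ge2$, then $|A_0|<4.6<9Z_*$, which is impossible.

Hence $p=101010$, and the last block has length $5$ or $6$. For $r=7$ this gives $K\le16$. In $-A_{18}$, the terms $j=3,4$ add up to at most $2\la(1010)$. The term at $p$ is at most $16\la(p1)$, and the term at $p100$ is at most $2\la(p1001)$. Those after $p1000$ total at most $40\tau_5\la(p1000)$, and the others are $\le0$. So $-A_{18}<3.8<2Z_*$, a contradiction.
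\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thmc}]
By Lemmas \ref{types} and \ref{noIV} we may assume that $b$ has type I, II or III with $n\ge2$. The numbers $c(r-2)$, $c(r-1)$, $c(r)$, $c(\infty)$ are distinct. So Lemma \ref{match} gives $k_1=k_n=m$ and $k_i\in\{m,r\}$ for all $i$. By \eqref{eq:odd}, $m$ is even in types I and III. If all $k_i$ are equal, we obtain (ii), (iii) or (iv).

Suppose that some $k_i$ equals $r$, and that $m\ge4$. Then $r+2<2m$, so we may use \eqref{eq:parts} in weight $r+2$. There $c(m)\ne c(r)$, by \eqref{eq:two} and \eqref{eq:blk}. For odd $m$ this says $\binom{m+3}4\ne\binom{m+3}2$, which fails only for $m=3$. Hence $\sum_{k_i=r}G_i=0$. In types I and II these $G_i$ have one sign. In type III the first outweighs the others, by \eqref{eq:lac}. This is a contradiction.

So $b$ has type II, $k_1=k_n=3$, all $k_i\in\{3,5\}$, and some $k_i=5$.

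Use weight $7$. The active windows $10110110$ and $01101101$ come from adjacent parts $(3,3)$ and have $C=-12$. All other active windows have $C=-15$. Let $\epsilon$ be $1$ if $k_2=3$ and $0$ otherwise, and define $\epsilon'$ from $k_{n-1}$ in the same way. Then \eqref{eq:main} with $c=-15$ reads
\[\epsilon Z_2+\sum\bigl(Z(Q10q)-Z(Q01q)\bigr)=\epsilon'Z_*,\]
with one positive summand for each $2\le i\le n-2$ such that $k_i=k_{i+1}=3$. The sum is at most $1/(1-0.191)<Z_*$. So $\epsilon=\epsilon'$.

If both are $1$, then $C_1=K=-12$, so the $\Delta_j$ with $C_j=-15$ add up to $0$. The first two such active windows are $01101111$ and $11011110$, at some $Q$ and $Q0$. They contribute at most $-\la(Q01)$. The remaining positive $\Delta_j$ total at most $\tau_3\la(Q0110)<\la(Q01)$. So $\epsilon=\epsilon'=0$, and there are no adjacent parts $(3,3)$.

Finally use weight $9$. Now $C_1=K=\cy{2,3,5}=-45$. Every active window has this value, except for $0111101111$ and $1111011110$. These come from adjacent parts $(5,5)$ and have $C=-70$. Each such pair contributes $25(Z(Q10q)-Z(Q01q))>0$ to $A_K$, so there is none. Therefore $(k_1,\dots,k_n)=(3,5,3,\dots,5,3)$, which is case (v).
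\end{proof}

\end{document}
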